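\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pf}{\mathrm{perf}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
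\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Affine moduli spaces of \'etale covers]{Affine moduli spaces of \'etale covers and the K\"unneth formula in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F35; Secondary 14D22, 14F20, 14G17}
\keywords{Wild ramification, moduli of covers, fundamental group, Cartier operator}

\begin{abstract}
In characteristic $p$, the \'etale covers of a non-proper variety move in continuous families. Fine moduli spaces for them are known over curves, for $p$-groups and some closely related groups. We construct fine moduli spaces for every finite group and every smooth variety, also over a base. They are unions of perfect affine schemes, and the covers with bounded ramification form a single affine scheme of finite type, up to perfection. As applications, we show that the K\"unneth formula holds for the fundamental group of a product of two varieties exactly when one factor has no non-constant regular function, and we prove a purity theorem for finite quotients of fundamental groups in smooth proper families.
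\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a connected complex algebraic variety with a base point $x$. Its topological fundamental group is finitely presented. Hence, for a linear algebraic group $G$, the representations $\pi_1(X,x)\to G$ are the points of an affine scheme of finite type. If $G$ is finite, there are finitely many of them, and they do not deform. This rigidity is also expressed by the K\"unneth formula
\begin{equation}\label{kunneth}
\pi_1(X\times T)\xrightarrow{\ \sim\ }\pi_1(X)\times\pi_1(T).
\end{equation}

\subsection{}
Let now $k$ be an algebraically closed field of characteristic $p>0$. If $X$ is proper and connected over $k$, its \'etale fundamental group is topologically finitely generated, satisfies \eqref{kunneth}, and is unchanged by algebraically closed extensions of $k$ \cite[X 1.7, 1.8, 2.9]{SGA1}. All three statements fail for the affine line, because of the Artin--Schreier covers $y^p-y=az$, which depend on the parameter $a$ (\cite{LS}, \cite[X 1.10]{SGA1}). So, even for a finite group $G$, the set $\Hom(\pi_1(X,x),G)$ should be the set of points of a space of positive dimension. The problem is to construct this space.

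A Hurwitz space of ramified covers of a compactification of $X$ does not solve the problem. The conductors can drop in a family of \'etale covers. The limit of the compactified covers is then non-normal, and it carries more information than the limit of the \'etale covers.

\subsection{}\label{setting}
We fix a finite group $G$. Let $S$ be a Noetherian $\bF_p$-scheme, $f:X\to S$ a smooth morphism of finite type with geometrically connected fibers, and $x:S\to X$ a section. A \emph{pointed torsor} over an $S$-scheme $T$ is a $G$-torsor $Y\to X_T$ together with a lifting $y:T\to Y$ of $x_T$. Let $\Rep(T)=\Rep_{X/S,G}(T)$ be the set of isomorphism classes of pointed torsors over $T$. For a geometric point $\bar s$ of $S$, we have
\[
\Rep(\bar s)=\Hom(\pi_1(X_{\bar s},x),G).
\]

\begin{theorem}[Harbater \cite{Har}]\label{harbater}
Assume that $S=\Spec k$, that $X$ is an affine curve and that $G$ is a $p$-group. Then $\Rep$ is represented by a direct limit of affine spaces.
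\end{theorem}

Zhang constructed fine moduli spaces over affine curves for semi-direct products of a $p$-group and a cyclic group of order prime to $p$ \cite{Zhang}. Both constructions build a cover in steps from Artin--Schreier and Kummer equations. They do not apply to a non-abelian simple group, although every simple group of order divisible by $p$ is a Galois group over the affine line \cite{Ray}. We remove the assumptions on the group, the dimension and the base.

\subsection{}
The functor $\Rep$ takes the same value on a scheme $T$ and on its perfection $T_\pf$. We therefore regard it as a functor on perfect $S$-schemes.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
The functor $\Rep$ is a filtered union of closed subfunctors, each of which is the perfection of a scheme affine and of finite type over $S$.
\end{theorem}

Over a field, pieces of finite type are obtained by bounding the ramification. Let $\overline X$ be a normal compactification of $X$ and $D$ an effective Cartier divisor supported on $\overline X-X$. Let $\Rep_D\subseteq\Rep$ be the subfunctor of torsors whose Swan conductors along curves are bounded by $D$ (\ref{defbounded}).

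\begin{theorem}[Theorem \ref{bounded}]\label{introbounded}
Assume that $S=\Spec k$. Then $\Rep_D$ is a closed subfunctor of $\Rep$, and it is the perfection of an affine $k$-scheme of finite type. Moreover, $\dim\Rep_{mD}=O(m^{\dim X})$ as $m\to\infty$.
\end{theorem}

The exponent is optimal (Example \ref{exAS}). Taking $G=\GL_r(\Lambda)$, with $\Lambda$ a finite field of characteristic $\ell\neq p$, we see that the locally constant sheaves of $\Lambda$-modules of given rank and bounded ramification are the fibers of one family of finite type. It follows that their characteristic cycles lie in finitely many flat families, and that the analogue for finite coefficients of a counting conjecture of Deligne holds in every dimension (Corollaries \ref{corCC} and \ref{corcount}).

The affineness in Theorem \ref{intromain} determines exactly when the K\"unneth formula holds.

\begin{theorem}[Theorem \ref{thmkunneth} and Corollary \ref{corbase}]\label{introkunneth}
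Let $X$ and $T$ be connected reduced $k$-schemes of finite type.
\begin{itemize}
\item[(i)] The map $\pi_1(X\times T)\to\pi_1(X)\times\pi_1(T)$ is an isomorphism if and only if $\Gamma(X,\cO_X)=k$ or $\Gamma(T,\cO_T)=k$.
\item[(ii)] Let $K\supsetneq k$ be an algebraically closed field. The map $\pi_1(T_K)\to\pi_1(T)$ is an isomorphism if and only if $\Gamma(T,\cO_T)=k$.
\end{itemize}
\end{theorem}

Affineness also has content when $f$ is proper, although the fibers of $\Rep$ are then finite.

\begin{theorem}[Theorem \ref{purity}]\label{intropurity}
Let $S$ be an integral scheme of finite type over a field of characteristic $p$, and $X\to S$ a smooth proper morphism with geometrically connected fibers. The set of points $s\in S$ where $\#\Hom(\pi_1(X_{\bar s}),G)$ is less than its generic value is closed, and it is empty or of pure codimension one.
\end{theorem}

For $G=\bZ/p$, this is the purity of the $p$-rank stratification (cf.\ \cite{dJO}).

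\subsection{}
The proof of Theorem \ref{intromain} consists in finding coordinates on $\Rep$. Choose \'etale coordinates $z_1,\dots,z_n$ on an affine neighborhood of $x$. On a pointed torsor $(Y,y)$, consider the forms
\[
h\cdot\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
\]
that are fixed by the Cartier operator, have residue $1$ at $y$, and have residue $0$ at the other points over $x$. They form a finite affine space over $\bF_p$. In a family, its points can collide, but they always do so with equal multiplicities, which are powers of $p$. Over a perfect base we can extract the corresponding roots. Suitable symmetric functions of the Taylor coefficients of these forms are therefore regular functions on $\Rep$, even where the conductors drop. We show that these functions separate torsors, and that a torsor over a valued field has good reduction exactly when they take integral values. Descent then identifies the closure of any family of finite type with a closed subscheme of an affine space. The same forms give equations of bounded degree for the covers in Theorem \ref{introbounded}.

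\subsection{}
Pries constructed configuration spaces for covers of germs of curves with group $\bZ/p\rtimes\mu_m$ \cite{Pries}. Tonini and Yasuda constructed moduli stacks of torsors over the formal punctured disk for semi-direct products of a $p$-group and a tame cyclic group \cite{TY1}. For arbitrary groups they obtained a moduli space up to stratification \cite{TY2}.

Over a finite field, sheaves with bounded ramification satisfy finiteness theorems due to Deligne \cite{EK} and Hiranouchi \cite{Hir}. Over an algebraically closed field, Esnault and Srinivas bounded the degree of a cover that makes such a sheaf tame \cite{ES}, and Hu and Teyssier bounded its Betti numbers \cite{HT}. For non-proper varieties, the K\"unneth formula is known for the prime-to-$p$ fundamental group \cite{Org}, and invariance under extension of $k$ is known for the tame fundamental group of a normal variety \cite{Lan}.

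Our proof uses Anderson's finiteness lemma for Cartier operators \cite{And} and the descent theorem of Rydh and Bhatt--Mathew \cite{Rydh,BM}. The use of valuation rings and descent to represent a functor on perfect schemes follows Bhatt and Scholze \cite{BS}. Corollary \ref{corCC} relies on the generic constancy of characteristic cycles, proved by Hu and Yang \cite{HY}.

\subsection{}
We fix notation in \S2 and define the coordinates in \S3. The criterion of good reduction is proved in \S4, and Theorem \ref{intromain} in \S5. Bounded ramification is treated in \S6, and the applications to fundamental groups in \S7. Two examples are given in \S8.

\section{Notation and conventions}

\subsection{}
All rings and schemes are over $\bF_p$, and $k$ is an algebraically closed field. We write $R_\pf=\varinjlim_{a\mapsto a^p}R$, and $T_\pf\to T$ for the corresponding universal homeomorphism. Perfect rings are reduced. Geometric points have algebraically closed residue fields.

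\subsection{}\label{functor}
In the setting of \ref{setting}, the group $G$ acts on torsors on the right. A pointed torsor has no non-trivial automorphism, because the fibers of $f$ are connected. We have $\Rep(T)=\Rep(T_\pf)$ by the topological invariance of the \'etale site. Since torsors are of finite presentation, $\Rep$ commutes with filtered colimits of rings. In particular, a pointed torsor over any $S$-scheme is locally pulled back from an $S$-scheme of finite type.

A subfunctor $Z\subseteq\Rep$ is \emph{closed} if, for every perfect $S$-scheme $T$ and every $T\to\Rep$, the inverse image of $Z$ is represented by a reduced closed subscheme of $T$. Unions of subfunctors are taken as Zariski sheaves.

\subsection{}\label{component}
Let $I\to T$ be a flat morphism of finite presentation with geometrically reduced fibers, endowed with a section. The union $I^0$ of the connected components of the fibers that meet the section is open in $I$ \cite[15.6.5]{EGA4}.

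\begin{lemma}\label{rigid}
Two pointed torsors over $T$ that are isomorphic at every geometric point of $T$ are isomorphic.
\end{lemma}
\begin{proof}
The scheme $I$ of isomorphisms between the two underlying torsors is finite \'etale over $X_T$, and the base points define a section of $I\to T$. On each geometric fiber, $I^0$ is the graph of the pointed isomorphism. So the \'etale morphism $I^0\to X_T$ is an isomorphism on geometric fibers, and hence an isomorphism.
\end{proof}

\subsection{}\label{chart}
Assume that $S=\Spec R_0$. A \emph{chart} is an affine open subscheme $X'\subseteq X$ containing $x(S)$, together with an \'etale morphism $z=(z_1,\dots,z_n):X'\to\bA^n_S$ such that $z^{-1}(0)=x(S)$. Charts exist Zariski locally on $S$. Indeed, take \'etale coordinates that vanish along $x$. Then $x(S)$ is open and closed in $z^{-1}(0)$, and it suffices to remove its complement and to shrink.

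Fix a chart. For a pointed torsor $P=(Y,y)$ over an $R_0$-algebra $R$, we write
\[
A=\Gamma(X'_R,\cO),\qquad B=\Gamma(Y\times_XX',\cO).
\]
The $(z)$-adic completion of $A$ is $R[[z]]$. The sections $yg$, for $g\in G$, give isomorphisms
\[
B/(z)B\simeq\textstyle\prod_GR,\qquad B\otimes_AR[[z]]\simeq\prod_GR[[z]].
\]
We call the image $\hat b\in\prod_GR[[z]]$ of $b\in B$ its \emph{expansion}. For $i=(g,\alpha)\in G\times\bN^n$, we denote by $t_i(b)\in R$ the coefficient of $z^\alpha$ in the $g$-th component of $\hat b$. We denote by $b_g$ the translate $q\mapsto b(qg^{-1})$ of $b$. Its expansion is obtained by permuting the components of $\hat b$.

\subsection{}\label{vdescent}
A ring homomorphism $R\to R'$ is a \emph{v-cover} if every homomorphism from $R$ to a valuation ring $W$ extends to a homomorphism $R'\to W'$, for some extension of valuation rings $W\subseteq W'$. If $R\to R'$ is a v-cover and $U$ is a quasi-compact and quasi-separated $R$-scheme, then finite \'etale covers and their morphisms descend effectively along $U_{R'}\to U$ (\cite{Rydh}, \cite[Theorem 5.6]{BM}).

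\section{Cartier operators and canonical coordinates}

In this section and the next, $S=\Spec R_0$ and a chart is fixed.

\subsection{}\label{cartier}
Let $P$ be a pointed torsor over a perfect $R_0$-algebra $R$. Since $B$ is \'etale over $R[z]$, every $b\in B$ has a unique expression
\[
b=\sum_{\alpha\in\{0,\dots,p-1\}^n}\kappa_\alpha(b)^p\,z^\alpha,\qquad \kappa_\alpha(b)\in B.
\]
We put $\kappa=\kappa_0$. This is the Cartier operator, written in the basis $d\log z_1\wedge\dots\wedge d\log z_n$. It is additive, satisfies $\kappa(a^pb)=a\kappa(b)$, and commutes with base change to perfect $R$-algebras. The derivation $z_i\partial_i$ multiplies $\kappa_\alpha(b)^pz^\alpha$ by $\alpha_i$. Hence
\begin{equation}\label{kappa}
\kappa(b)^p=\prod_{i=1}^n\bigl(1-(z_i\partial_i)^{p-1}\bigr)(b),\qquad \kappa(b)^p\equiv b\pmod{(z)B}.
\end{equation}
In particular, $\kappa$ preserves the ideal $(z)B$ and induces the inverse of the Frobenius on $B/(z)B=\prod_GR$.

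\begin{lemma}[cf.\ \cite{And}]\label{nucleus}
There is a finitely generated $R$-submodule $N\subseteq B$ such that $\kappa(N)\subseteq N$ and such that, for every $b\in B$, we have $\kappa^m(b)\in N$ for large $m$.
\end{lemma}
\begin{proof}
Choose finitely many generators of the $R$-algebra $B$, and let $B_{\le d}$ be the $R$-span of the monomials of degree at most $d$ in them. Choose $c$ such that $\kappa$ maps every monomial with all exponents less than $p$ into $B_{\le c}$. Then $\kappa(B_{\le d})\subseteq B_{\le\lfloor d/p\rfloor+c}$, and we take $N=B_{\le 2c}$.
\end{proof}

\begin{lemma}\label{semilinear}
\begin{itemize}
\item[(i)] For $a_{ij},w_i\in R$ $(1\le i,j\le r)$, the $R$-algebra
\[
R'=R[v_1,\dots,v_r]\Big/\Bigl(v_i^p-\sum_ja_{ij}^pv_j-w_i^p\ ;\ 1\le i\le r\Bigr)
\]
is free of rank $p^r$.
\item[(ii)] Let $M$ be a finite-dimensional vector space over an algebraically closed field and $\kappa$ a $p^{-1}$-linear endomorphism of $M$. Then $1-\kappa$ is surjective.
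\end{itemize}
\end{lemma}
\begin{proof}
The leading monomials $v_i^p$ of the relations are pairwise coprime, so the monomials with exponents less than $p$ form a basis of $R'$. For (ii), write $\kappa(v)_i=\sum_ja_{ij}v_j^{1/p}$ in a basis. The $p$-th power of the equation $v-\kappa(v)=w$ is the system in (i), which therefore has a solution.
\end{proof}

\subsection{}
For a pointed torsor $P$ over an algebraically closed field, we put
\[
\cL(P)=\{h\in B\ ;\ \kappa(h)=h,\ \ h(y)=1,\ \ h(yg)=0\text{ for }g\ne1\}.
\]

\begin{proposition}\label{family}
Let $P$ be a pointed torsor over a perfect $R_0$-algebra $R$. There are an $R$-algebra $R'$, free of rank $p^r$ for some $r$, and an element $\mathbf h\in B\otimes_RR'$, such that for every geometric point $R\to K$:
\begin{itemize}
\item[(i)] the local rings of $R'\otimes_RK$ all have the same length;
\item[(ii)] specializing $\mathbf h$ gives a surjection $\Hom_R(R',K)\to\cL(P_K)$ whose fibers all have the same cardinality.
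\end{itemize}
In particular, $\cL(P_K)$ is finite and non-empty, and its cardinality is a power of $p$.
\end{proposition}
\begin{proof}
Let $N$ be as in Lemma \ref{nucleus}. Lift an idempotent of $\prod_GR$ to $B$ and apply a high power of $\kappa$. The result lies in $N$ and lifts the same idempotent. So $N\to\prod_GR$ is a split surjection. Its kernel $N^0$ is finitely generated and stable under $\kappa$. Choose generators $e_1,\dots,e_r$ of $N^0$ and an element $b\in N$ lifting the idempotent of $y$. Write
\[
\kappa(e_j)=\sum_ia_{ij}e_i,\qquad b-\kappa(b)=\sum_iw_ie_i.
\]
Let $R'$ be the algebra of Lemma \ref{semilinear}(i), and put $\mathbf h=b-\sum_jv_je_j$.

Fix $R\to K$, and define $\tilde\kappa$ on $K^r$ by $\tilde\kappa(v)_i=\sum_ja_{ij}v_j^{1/p}$. Then
\[
\Hom_R(R',K)=\{v\in K^r\ ;\ v-\tilde\kappa(v)=w\}.
\]
Translations by $\ker(1-\tilde\kappa)$ are automorphisms of $R'\otimes_RK$ and permute its points transitively. This proves (i).

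The map $e:K^r\to B_K$, $v\mapsto\sum v_je_j$, satisfies $e\tilde\kappa=\kappa e$. So $v\mapsto b-e(v)$ is an $\bF_p$-affine map from $\Hom_R(R',K)$ to $\cL(P_K)$. It remains to show that it is surjective. Let $h\in\cL(P_K)$. Since $h=\kappa^m(h)$ for all $m$, it lies in the image of $N\otimes_RK$. As $N\simeq N^0\oplus\prod_GR$ and $b-h\in(z)B_K$, we have $h=b-e(v)$ for some $v\in K^r$. Then $v-\tilde\kappa(v)-w$ lies in $\ker e$, which is stable under $\tilde\kappa$. By Lemma \ref{semilinear}(ii), it equals $v'-\tilde\kappa(v')$ for some $v'\in\ker e$. Thus $v-v'$ is a point of $R'$ that maps to $h$.
\end{proof}

\subsection{}\label{coordinates}
For $m\ge0$, let $I_m$ be the set of $(g,\alpha)\in G\times\bN^n$ with $|\alpha|\le m$. Let $u$ and $u_i$ $(i\in I_m)$ be indeterminates. For a pointed torsor $P$ over an algebraically closed field $K$, we put
\begin{equation}\label{Phi}
\Phi_m(P)=\prod_{h\in\cL(P)}\Bigl(u-\sum_{i\in I_m}t_i(h)u_i\Bigr)^{1/\#\cL(P)}\ \in\ K[u,u_i]_\pf.
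\end{equation}
Let $J$ be the set of pairs formed by an integer $m$ and a monomial in $u$ and the $u_i$ $(i\in I_m)$ with exponents in $\bN[1/p]$. We call the coefficients $c_j(P)\in K$ $(j\in J)$ of the $\Phi_m(P)$ the \emph{canonical coordinates} of $P$. They depend only on $P$ and on the chart.

\begin{proposition}\label{regular}
Let $P$ be a pointed torsor over a perfect $R_0$-algebra $R$. For each $j\in J$, there is a unique $c_j(P)\in R$ whose image at every geometric point $R\to K$ is $c_j(P_K)$.
\end{proposition}
\begin{proof}
Take $R'$ and $\mathbf h$ as in Proposition \ref{family}. The norm of $u-\sum_{i\in I_m}t_i(\mathbf h)u_i$ from $R'[u,u_i]$ to $R[u,u_i]$ specializes to $\Phi_m(P_K)^{p^r}$, by parts (i) and (ii) of that proposition. The coefficients of its $p^r$-th root in $R[u,u_i]_\pf$ have the required property. They are unique because $R$ is reduced.
\end{proof}

By uniqueness, the $c_j$ commute with base change. They define a morphism of functors on perfect $S$-schemes
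\[
c:\Rep\longrightarrow\bA^J_S.
\]

\begin{proposition}\label{injective}
The morphism $c$ is injective.
\end{proposition}
\begin{proof}
By Lemma \ref{rigid}, it suffices to treat pointed torsors $P$ and $P'$ over an algebraically closed field $K$ with $c(P)=c(P')$. Unique factorization in a power of \eqref{Phi} shows that, for each $m$, the sets $\cL(P)$ and $\cL(P')$ have the same expansions up to order $m$. These sets are finite, so there are $h\in\cL(P)$ and $h'\in\cL(P')$ with $\hat h=\hat h'$.

Let $F$ and $\widehat F$ be the fraction fields of $A$ and $K[[z]]$. Expansion embeds $B\otimes_AF$ in $\prod_G\widehat F$, compatibly with $G$. The $\hat h_g$ $(g\in G)$ are congruent to the standard basis modulo $(z)$. Hence the $h_g$ form an $F$-basis of $B\otimes_AF$, and the image of the embedding is the $F$-span of the $\hat h_g$. The same holds for $P'$. We obtain a $G$-equivariant isomorphism of $F$-algebras $B\otimes_AF\simeq B'\otimes_AF$ that respects expansions. It extends to an isomorphism of torsors over the normal scheme $X_K$. This isomorphism respects the base points, since evaluation at $y$ is the constant term of a component of the expansion.
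\end{proof}

\section{A criterion of good reduction}

In this section, $V$ is a valuation ring over $R_0$, with maximal ideal $\fm$ and fraction field $K$. The scheme $X_V$ is integral and normal. An open subset of $X_V$ that meets the closed fiber meets every fiber, by flatness.

\begin{lemma}\label{content}
Let $\Spec A\subseteq X_V$ be an affine open subscheme that meets the closed fiber and is \'etale over $\bA^n_V$. Put $\Sigma=A-\fm A$.
\begin{itemize}
\item[(i)] We have $A_K\cap\Sigma^{-1}A=A$.
\item[(ii)] Every non-zero element of $A_K$ has the form $\lambda s$ with $\lambda\in K^\times$ and $s\in\Sigma$.
\item[(iii)] Assume that $\Spec A$ lies in $X'_V$ and contains the section $x$. An element of $A_K$ whose expansion lies in $V[[z]]$ belongs to $A$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) An element $s\in\Sigma$ is non-zero on every fiber, and the fibers are integral. So $A/sA$ is flat over $V$ \cite[11.3.7]{EGA4}. If $a/\lambda=a'/s$ with $a,a'\in A$ and $0\ne\lambda\in V$, then $\lambda a'\in sA$, and hence $a'\in sA$.

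(ii) The local ring $\Sigma^{-1}A$ is a localization of an \'etale algebra over the Gauss valuation ring of $K(z)$. So it is a valuation ring with the same value group as $V$ \cite[Tag 0ASJ]{Stacks}. A non-zero element of $A_K$ is therefore $\lambda s$ with $s$ a unit of $\Sigma^{-1}A$. By (i), we have $s\in\Sigma$.

(iii) Write the element as $\lambda s$. The closed fiber is integral, so the expansion of $s$ is non-zero modulo $\fm$. One of its coefficients is then a unit, which forces $\lambda\in V$.
\end{proof}

The next lemma is a case of the purity of the branch locus over valuation rings (cf.\ \cite{GR}). We give a direct proof.

\begin{lemma}\label{extension}
Let $Y\to X_K$ be a $G$-torsor. Assume that there is an open subset $U\subseteq X_V$ meeting the closed fiber such that $Y|_{U_K}$ extends to a $G$-torsor on $U$. Then $Y$ extends to a $G$-torsor on $X_V$.
\end{lemma}
\begin{proof}
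Let $\mathcal Y$ be the normalization of $X_V$ in $Y$. Its quotient by $G$ is $X_V$. A ring on which a finite group acts with trivial inertia groups is a torsor over its invariants, with no finiteness hypothesis \cite[Theorem 1.3]{CHR}. So it suffices to show that the inertia groups of $\mathcal Y$ are trivial over a given point of $X_V$.

After localizing $V$, we may assume that this point lies in the closed fiber. Let $\Spec A$ be a neighborhood of it as in Lemma \ref{content}, and $\Spec B$ its inverse image in $\mathcal Y$. The ring $\Sigma^{-1}A$ is the local ring at the generic point of the closed fiber, which lies in $U$. So $\Sigma^{-1}B$ is a $G$-torsor over $\Sigma^{-1}A$. Applying Lemma \ref{content}(i) to characteristic polynomials, we get
\[
B=B_K\cap\Sigma^{-1}B.
\]
Let $\partial^{[\alpha]}$ $(\alpha\in\bN^n)$ be the Hasse derivatives with respect to \'etale coordinates on $\Spec A$. They extend uniquely to the \'etale algebras $B_K$ over $A_K$ and $\Sigma^{-1}B$ over $\Sigma^{-1}A$, and they commute with $G$. Hence they preserve $B$.

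Let $g\ne1$, and let $\mathfrak a\subseteq B$ be the ideal generated by the $b_g-b$ for $b\in B$. By the Leibniz rule, $\mathfrak a$ is stable under the $\partial^{[\alpha]}$. Since $G$ acts freely on $\Spec\Sigma^{-1}B$, the ideal $\mathfrak a$ contains some $s\in\Sigma$. The function $s$ is non-zero on every geometric fiber, so its Taylor series at any geometric point of $\Spec A$ is non-zero. The $\partial^{[\alpha]}s$ thus generate the unit ideal, and $\mathfrak a=B$.
\end{proof}

\begin{theorem}\label{goodred}
Assume that $K$ is algebraically closed. A pointed torsor $P$ over $K$ extends to a pointed torsor over $V$ if and only if $c_j(P)\in V$ for all $j\in J$.
\end{theorem}
\begin{proof}
The condition is necessary by Proposition \ref{regular}, since $V$ is perfect. Assume that it holds, and choose $h\in\cL(P)$. In $\Phi_m(P)^{\#\cL(P)}$, set $u_i=1$ for one index $i$ and $u_{i'}=0$ for the others. We get a monic polynomial in $V[u]$ that vanishes at $t_i(h)$. So $\hat h\in\prod_GV[[z]]$. The $\hat h_g$ are congruent to the standard basis modulo $(z)$, so they form a basis of $\prod_GV[[z]]$ over $V[[z]]$.

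Write $A=\Gamma(X'_V,\cO)$, and let $B$ be the $A_K$-algebra of $P$. The discriminant
\[
\Delta=\det\bigl(\Tr_{B/A_K}(h_gh_{g'})\bigr)_{g,g'}
\]
has an expansion in $V[[z]]$ with constant term $1$. By Lemma \ref{content}(iii), it lies in $A$, and $U=\Spec A[1/\Delta]$ contains the section $x$. The $h_g$ form a basis of $B[1/\Delta]$ over $A_K[1/\Delta]$. The coordinates of $1$ and of the products $h_gh_{g'}$ in this basis have expansions in $V[[z]]$. By the same lemma, they lie in $A[1/\Delta]$. Therefore
\[
\bigoplus_{g\in G}A[1/\Delta]\,h_g
\]
is a $G$-stable subalgebra of $B[1/\Delta]$. Its discriminant is a unit, so it is finite \'etale over $U$. It is a torsor, because $U$ is connected and it is a torsor over $U_K$. By Lemma \ref{extension}, the torsor extends to $X_V$. The base point extends because the torsor is finite over $X_V$.
\end{proof}

\section{Existence of moduli spaces}

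\begin{theorem}\label{main}
In the setting of \ref{setting}, let $P$ be a pointed torsor over an $S$-scheme $T$ of finite type. There is a smallest closed subfunctor $Z_P\subseteq\Rep$ containing $P$. It is the perfection of a scheme affine and of finite type over $S$, and $T_\pf\to Z_P$ is dominant. The functor $\Rep$ is the filtered union of the $Z_P$.
\end{theorem}
\begin{proof}
If a closed subfunctor containing $P$ is a perfect scheme dominated by $T_\pf$, then it is the smallest one. Such subfunctors therefore glue over open subsets of $S$. Moreover, suppose that a quasi-coherent $\cO_S$-algebra is locally the perfection of an algebra of finite type. Then it is so globally: take the subalgebra generated by a coherent submodule containing local generators. So we may assume that $S=\Spec R_0$ and that a chart is given.

Let $R\subseteq\Gamma(T_\pf,\cO)$ be the smallest perfect $R_0$-subalgebra containing the $c_j(P)$, and put $Z=\Spec R$. It is a closed subscheme of $(\bA^J_S)_\pf$, and $T_\pf\to Z$ is dominant.

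Step 1. We construct a pointed torsor over a v-cover of $R$. For each generic point $\eta$ of $T$, let $K_\eta$ be an algebraic closure of its residue field and $R_\eta$ the image of $R$ in $K_\eta$. The map $R\to\prod_\eta R_\eta$ is injective. Let $V$ be a valuation ring of $K_\eta$ containing $R_\eta$. By Theorem \ref{goodred}, the pointed torsor $P_{K_\eta}$ is defined over $V$, and hence over a finitely generated $R_\eta$-subalgebra of $V$. The Riemann--Zariski space of $K_\eta$ over $R_\eta$ is quasi-compact. So there are finitely many such subalgebras $R_1,\dots,R_s$, for all the $\eta$ together, such that each $V$ contains one of them. Put $R'=\prod_i(R_i)_\pf$. We obtain a pointed torsor $P'$ over $R'$. Its canonical coordinates are the images of the $c_j(P)$, as can be checked in the fields $K_\eta$.

We verify that $R\to R'$ is a v-cover. A homomorphism from $R$ to a valuation ring $W$ factors through some $R_\eta$. Let $\mathfrak p$ be the kernel of $R_\eta\to W$. Choose a valuation ring $V_1$ of $K_\eta$ dominating $(R_\eta)_{\mathfrak p}$, and let $k_1$ be its residue field. Extend $W$ to a valuation ring $W'$ of a common extension of $k_1$ and $\operatorname{Frac}W$ over the residue field of $\mathfrak p$. The inverse image $V\subseteq V_1$ of $W'\cap k_1$ is a valuation ring of $K_\eta$ containing $R_\eta$. It contains some $(R_i)_\pf$, and $R'\to(R_i)_\pf\to V\to W'$ is the required extension.

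Step 2. The two pull-backs of $P'$ to the perfect ring $R'\otimes_RR'$ have the same canonical coordinates. By Proposition \ref{injective}, they are isomorphic. The isomorphism satisfies the cocycle condition, since pointed torsors have no non-trivial automorphisms. By \ref{vdescent}, the torsor and its base point descend to a pointed torsor $Q$ over $R$. As $R\to R'$ is injective, we have $c_j(Q)=c_j(P)$. In other words, the composition
\[
Z\xrightarrow{\ Q\ }\Rep\xrightarrow{\ c\ }(\bA^J_S)_\pf
\]
is the inclusion. Since $c$ is injective, $Q$ identifies $Z$ with the closed subfunctor $c^{-1}(Z)$, which contains $P$.

Step 3. By \ref{functor}, $Q$ is defined over a finitely generated $R_0$-subalgebra $R''\subseteq R$. By Proposition \ref{regular}, all the $c_j(Q)$ lie in $R''_\pf$. Hence $R=R''_\pf$.

Finally, the $Z_P$ form a filtered system, as one sees by taking disjoint unions of families. Their union is $\Rep$ by \ref{functor}.
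\end{proof}

\begin{remark}
Let $S=\Spec k$, and let $M$ be an affine $k$-scheme of finite type. For a quasi-compact and quasi-separated $k$-scheme $T$, we have $\Hom(T_\pf,M_\pf)=\varinjlim_m\Hom(T,M^{(p^m)})$, the limit being taken along relative Frobenius morphisms. So $\Rep$ is represented on all such schemes by a direct limit of affine schemes of finite type, as in Theorem \ref{harbater}. The stack of $G$-torsors on $X$ without base point is $[\Rep/G]$, where $G$ acts by changing $y$.
\end{remark}

\section{Covers with bounded ramification}

In this section, $S=\Spec k$ and $X$ is a smooth connected variety of dimension $n\ge1$. Let $\overline X$ be a normal compactification of $X$ and $D$ an effective Cartier divisor supported on $\overline X-X$. We fix a finite field $\Lambda$ of characteristic $\ell\ne p$ and an embedding $G\subseteq\GL_r(\Lambda)$. A pointed torsor $P$ then defines a locally constant sheaf $\cF_P$ of rank $r$.

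\subsection{}\label{defbounded}
Consider a smooth proper connected $k$-curve $\overline C$, a morphism $\varphi:\overline C\to\overline X$ such that $C=\varphi^{-1}(X)$ is non-empty, and a point $e\in\overline C-C$. Following Deligne \cite{EK}, we say that $P\in\Rep(k)$ has \emph{ramification bounded by} $D$ if
\begin{equation}\label{swanbound}
\Sw_e(\cF_P|_C)\le\ord_e(\varphi^*D)
\end{equation}
for all such $(\varphi,e)$. For a $k$-scheme $T$, let $\Rep_D(T)$ be the set of $P\in\Rep(T)$ whose geometric fibers satisfy \eqref{swanbound} for the base changes of all such $(\varphi,e)$.

If $T$ is of finite type, the left side of \eqref{swanbound} is a constructible and lower semi-continuous function on $T$. This is the theorem of Deligne and Laumon \cite[2.1.1]{Lau}, applied to the relative curve $(C\cup\{e\})\times T$. Hence $\Rep_D$ is a closed subfunctor of $\Rep$.

\subsection{}\label{poles}
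Fix a chart. Choose a dense principal open subset $U\subseteq\bA^n$ such that $X_U=z^{-1}(U)$ is finite \'etale over $U$. For $P=(Y,y)\in\Rep(k)$, the scheme $Y_U=Y\times_XX_U$ is finite \'etale over $U$, of a degree $d$ independent of $P$. Vector fields on $U$ lift uniquely to $Y_U$.

Let $E$ be an irreducible component of $\bP^n-U$. For a function $b$ on $Y_U$, let $\sigma_1(b),\dots,\sigma_d(b)$ be the coefficients of its characteristic polynomial over $U$, and put
\[
\mu_E(b)=\max_{1\le j\le d}\bigl(-\ord_E\sigma_j(b)/j\bigr).
\]
This is the largest pole order of $b$ for the valuations extending $\ord_E$. In particular, $\mu_E$ is $G$-invariant, and
\[
\mu_E(b+b')\le\max(\mu_E(b),\mu_E(b')),\quad \mu_E(bb')\le\mu_E(b)+\mu_E(b'),\quad \mu_E(b^p)=p\mu_E(b).
\]

\begin{lemma}\label{derivative}
There is an integer $\rho\ge1$ such that, for all $m\ge1$, all $P\in\Rep_{mD}(k)$, all $E$ and all functions $b$ on $Y_U$, we have
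\[
\mu_E(\partial_ib)\le\mu_E(b)+\rho m\qquad(1\le i\le n).
\]
\end{lemma}
\begin{proof}
Let $L\subseteq\bP^n$ be a line meeting $U$, and let $C_L$ and $Y_L$ be the inverse images of $L\cap U$ in $X_U$ and $Y_U$. The smooth curves $C_L$ form a family of finite type. Spreading out their smooth compactifications $\overline C_L$ and using Noetherian induction, we see that $\chi_c(C_L)$ and $\deg(D|_{\overline C_L})$ take finitely many values.

The representation $G\subseteq\GL_r(\Lambda)$ is faithful. So, at a point of $\overline C_L$, the slopes of the regular representation are at most the Swan conductor of $\cF_P$. The Grothendieck--Ogg--Shafarevich formula on $C_L$ gives
\[
\chi_c(Y_L)\ge\#G\cdot\bigl(\chi_c(C_L)-m\deg(D|_{\overline C_L})\bigr).
\]
For $e\in L-U$, let $s_e$ be the Swan conductor at $e$ of the direct image of $\Lambda$ by $Y_L\to L\cap U$. The same formula on $L\cap U$ gives $\sum_es_e\le d-\chi_c(Y_L)$. We can therefore choose $\rho$, independent of $m$, $P$, $L$ and $e$, such that $d+s_e\le\rho m$. Let $e'$ be a point over $e$ of the smooth compactification of $Y_L$, with different exponent $\delta$. The conductor--discriminant formula gives $1+\delta\le d+s_e$. Hence a vector field $\theta$ on $L$ that is regular at $e$ satisfies
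\begin{equation}\label{online}
\ord_{e'}(\theta b)\ge\ord_{e'}(b)-1-\delta\ge\ord_{e'}(b)-\rho m
\end{equation}
for every function $b$ on $Y_L$.

For $a\in U(k)$, put $\theta_a=\sum_i(z_i-a_i)\partial_i$. This vector field is tangent to every line through $a$, and is regular on the whole projective line. Given $b$ and $E$, choose $e\in E(k)$ lying on no other component of the divisors of those $\sigma_j(b)$ and $\sigma_j(\theta_ab)$ that are non-zero. Let $L$ be the line through $a$ and $e$, and $\nu\ge1$ its intersection multiplicity with $E$ at $e$. For each of these functions $\sigma$, we have $\ord_e(\sigma|_L)=\nu\ord_E(\sigma)$. So the largest pole orders of $b|_{Y_L}$ and $(\theta_ab)|_{Y_L}$, for the valuations extending $\ord_e$, are $\nu\mu_E(b)$ and $\nu\mu_E(\theta_ab)$. By \eqref{online},
\[
\mu_E(\theta_ab)\le\mu_E(b)+\rho m.
\]
Finally, $\partial_i=\theta_a-\theta_{a'}$ for two points $a,a'\in U(k)$ such that $a'-a$ is the $i$-th basis vector.
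\end{proof}

\begin{proposition}\label{polebound}
For $P\in\Rep_{mD}(k)$ and $h\in\cL(P)$, we have $\mu_E(h)\le n(\rho m+1)$ for every $E$.
\end{proposition}
\begin{proof}
We have $\mu_E(z_i)\le1$. By \eqref{kappa} and Lemma \ref{derivative},
\[
p\,\mu_E(h)=\mu_E(\kappa(h)^p)\le\mu_E(h)+n(p-1)(\rho m+1).\qedhere
\]
\end{proof}

\begin{theorem}\label{bounded}
The functor $\Rep_D$ is the perfection of an affine $k$-scheme of finite type. Moreover, $\dim\Rep_{mD}=O(m^n)$.
\end{theorem}
\begin{proof}
Step 1. For each $P\in\Rep_{mD}(k)$, choose $h\in\cL(P)$, and let $\tau(P)$ be the collection of the traces
\[
\tau_{g_1,\dots,g_j}=\Tr_{B/A}(h_{g_1}\cdots h_{g_j})\in A\qquad(1\le j\le3,\ g_i\in G).
\]
Let $\widetilde X$ be the normalization of $\bP^n$ in $k(X)$, and $H$ the pull-back to $\widetilde X$ of the reduced divisor $\bP^n-U$. By Proposition \ref{polebound}, these traces lie in $A\cap\Gamma(\widetilde X,\cO(3n(\rho m+1)H))$. So the $\tau(P)$ are $k$-points of an affine space $W$ of dimension $O(m^n)$.

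The determinant $\Delta=\det(\tau_{g,g'})$ equals $1$ at $x$. On the open subset $\Delta\ne0$ of $X'$, the $h_g$ form a basis of $B$. Cramer's rule expresses the coordinates of $1$ and of the products $h_gh_{g'}$ in terms of $\tau(P)$. In particular, $\tau(P)$ determines $P$.

Step 2. We show that there is a pointed torsor over a $k$-scheme of finite type, of dimension at most $\dim W$, whose fibers include all the elements of $\Rep_{mD}(k)$. Let $T_1\subseteq W$ be an integral closed subscheme in which the points $\tau(P)$ that it contains are dense. By Noetherian induction, it suffices to find a family of dimension $\dim T_1$ containing every $P$ such that $\tau(P)$ lies in some dense open subset of $T_1$.

Let $\Omega\subseteq X'\times T_1$ be the open subset $\Delta\ne0$. It is integral and contains $x\times T_1$. The formulas of Step 1 define a multiplication and a unit on the free $\cO_\Omega$-module with basis indexed by $G$. The result is a commutative algebra with trace form $(\tau_{g,g'})$, on which $G$ acts by permuting the basis, and the basis restricts to orthogonal idempotents along $x\times T_1$. Indeed, these assertions are identities that hold on a dense set of fibers. We thus have a $G$-torsor on $\Omega$, pointed along $x\times T_1$, whose fiber at $\tau(P)$ is the restriction of $P$.

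Take the normalization of $X$ in this torsor over a geometric generic point of $T_1$, and spread it out \cite[\S\S8--9]{EGA4}. We get an integral scheme $T$, quasi-finite and dominant over $T_1$, and a finite morphism $Y\to X\times T$ with an action of $G$ that extends the torsor on $\Omega_T$. We may assume that the geometric fibers of $Y\to T$ are normal and that the inverse image of $\Omega$ is dense in each of them. The fiber at a point over $\tau(P)$ is then $P$. The set of $t\in T$ such that $Y_t\to X_t$ is \'etale is constructible and dense, so it contains the generic point. After shrinking $T$, the scheme $Y$ is a pointed torsor over $T$. This is the required family.

Step 3. Let $Z$ be the closed subfunctor attached by Theorem \ref{main} to the family of Step 2. It contains $\Rep_{mD}(k)$, and $\dim Z\le\dim W$. For any family $Q$ of finite type, $\Rep_{mD}\cap Z_Q$ is a reduced closed subscheme of $Z_Q$ whose $k$-points lie in $Z$. So it is contained in $Z$. Therefore $\Rep_{mD}$ is a closed subscheme of $Z$.
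\end{proof}

In the next two corollaries, we take $G=\GL_r(\Lambda)$. Let $\mathcal S(r,D)$ be the set of isomorphism classes of locally constant sheaves of $\Lambda$-modules of rank $r$ on $X$ with ramification bounded by $D$. It is the set of $G$-orbits in $\Rep_D(k)$.

\begin{corollary}\label{corCC}
Assume that $\overline X$ is smooth, and let $j:X\to\overline X$ be the inclusion. There are finitely many $k$-varieties $T_i$ and cycles $\Gamma_i$ with rational coefficients on $T^*\overline X\times T_i$, with components flat over $T_i$, such that the characteristic cycles $CC(j_!\cF)$, for $\cF\in\mathcal S(r,D)$, are exactly the fibers of the $\Gamma_i$ at $k$-points.
\end{corollary}
\begin{proof}
Write $\Rep_D=M_\pf$ with $M$ of finite type. By \ref{functor}, there is a universal sheaf on $X\times M$. Extend it by zero to $\overline X\times M$. For a constructible complex on a smooth scheme of finite type over an excellent Noetherian base, Hu and Yang proved that, after a dominant quasi-finite base change, the characteristic cycles of the geometric fibers are the fibers of one cycle with flat components \cite[Theorem 1.8]{HY}. We conclude by Noetherian induction on $M$.
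\end{proof}

\begin{corollary}\label{corcount}
Assume that $k=\overline\bF_q$ and that $(\overline X,X,D,x)$ is defined over $\bF_q$. There is an affine $\bF_q$-scheme $M$ of finite type such that, for every $m\ge1$, the number of elements of $\mathcal S(r,D)$ fixed by the $m$-th power of the Frobenius is $\#M(\bF_{q^m})$. In particular, this number has the form $\sum_i\pm\alpha_i^m$, for finitely many Weil numbers $\alpha_i$.
\end{corollary}
\begin{proof}
The universal family on $\Rep_D$ is defined over a finite extension of $\bF_q$. Regard it as a family over an $\bF_q$-scheme and apply Theorem \ref{main} with $S=\Spec\bF_q$. We get a perfect affine $\bF_q$-scheme $Z$ with $\Rep_D\subseteq Z_k$. The closed subset $\Rep_D$ is stable under the Galois group and under $G$. It therefore descends to the perfection of an affine $\bF_q$-scheme $M'$ of finite type, which we may choose to be $G$-stable. Take $M=M'/G$.
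\end{proof}

Deligne conjectured a formula of this shape for irreducible $\overline{\mathbb Q}_\ell$-sheaves with given local monodromy on a curve \cite{Del}. Corollary \ref{corcount} concerns finite coefficients only.

\section{Applications to fundamental groups}

\begin{lemma}\label{AS}
Let $T$ be a connected reduced $k$-scheme of finite type and $\phi$ a non-constant regular function on $T$. The torsor $y^p-y=\lambda\phi$ is trivial for only finitely many $\lambda\in k$.
\end{lemma}
\begin{proof}
There is a smooth connected curve mapping to $T$ on which $\phi$ is non-constant. At some point at infinity of this curve, $\phi$ has a non-zero polar part $\sum_{i>0}a_is^{-i}$. Choose $i$ prime to $p$ such that some $a_{ip^j}$ is non-zero. If $\lambda\phi=b^p-b$ in $k((s))$, then $\sum_j(\lambda a_{ip^j})^{1/p^j}=0$. This equation has finitely many solutions $\lambda$.
\end{proof}

\begin{theorem}\label{thmkunneth}
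Let $X$ and $T$ be connected reduced $k$-schemes of finite type, with base points $x\in X(k)$ and $t\in T(k)$. The map $\pi_1(X\times T)\to\pi_1(X)\times\pi_1(T)$ is an isomorphism if and only if $\Gamma(X,\cO_X)=k$ or $\Gamma(T,\cO_T)=k$.
\end{theorem}
\begin{proof}
Suppose that there are non-constant functions $\psi$ on $X$ and $\phi$ on $T$. We may assume that they vanish at the base points. The torsor $y^p-y=\psi\phi$ is trivial on $X\times t$ and on $x\times T$. It is non-trivial by Lemma \ref{AS}, since $\psi$ takes infinitely many values. So the map is not an isomorphism.

Conversely, assume that $\Gamma(T,\cO_T)=k$. The map is surjective, because of the two axes. We must show that its kernel acts trivially on every torsor $Q\to X\times T$ under a finite group $G$. Let $T'\to T$ be a connected finite \'etale cover trivializing $Q|_{x\times T}$. A function on $T'$ is a root of its characteristic polynomial over $T$, so $\Gamma(T',\cO_{T'})=k$. The kernel in question lies in $\pi_1(X\times T')$ and maps trivially to $\pi_1(X)$. After replacing $T$ by $T'$, it is therefore enough to prove that, if $Q|_{x\times T}$ is trivial, then $Q$ is pulled back from $X$.

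If $X$ is smooth, a trivialization along $x\times T$ makes $Q$ a pointed torsor. By Theorem \ref{main}, it is classified by a morphism from $T_\pf$ to an affine scheme. This morphism is constant, since $\Gamma(T_\pf,\cO)=k$. The assertion follows in this case.

In general, any $x'\in X(k)$ is joined to $x$ by a chain of smooth connected curves mapping to $X$. By the smooth case, $Q|_{x'\times T}$ is trivial for every $x'$. Let $Q_0$ be the pull-back of $Q|_{X\times t}$ to $X\times T$, and put $I=\Isom(Q,Q_0)$. The morphism $I\to X$ is flat, has geometrically reduced fibers, and has a tautological section over $X\times t$. Let $I^0$ be the open subset of \ref{component}. Since $I$ is a trivial cover over each $x'\times T$, the \'etale morphism $I^0\to X\times T$ is bijective on $k$-points. So it is an isomorphism, and $Q\simeq Q_0$.
\end{proof}

\begin{corollary}\label{corbase}
Let $T$ be a connected reduced $k$-scheme of finite type and $K\supsetneq k$ an algebraically closed field. The map $\pi_1(T_K)\to\pi_1(T)$ is an isomorphism if and only if $\Gamma(T,\cO_T)=k$.
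\end{corollary}
\begin{proof}
The map is surjective, because connected $k$-schemes remain connected over $K$. Assume that $\Gamma(T,\cO_T)=k$. A finite \'etale cover of $T_K$ comes from a cover of $X\times T$, where $X$ is the spectrum of a finitely generated $k$-subalgebra of $K$. By Theorem \ref{thmkunneth}, it becomes a pull-back from $T$ over a finite \'etale cover of $X$. The $K$-point of $X$ lifts to that cover. So the given cover of $T_K$ comes from $T$, and the map is injective.

Suppose now that $\phi$ is a non-constant function on $T$, and let $\lambda\in K-k$. If the torsor $y^p-y=\lambda\phi$ came from $T$, its class would be fixed by all $k$-automorphisms of $K$. For each $a\in k$, one of them sends $\lambda$ to $\lambda+a$. So $y^p-y=a\phi$ would be trivial over $T_K$ for all $a\in k$. This contradicts Lemma \ref{AS}, applied over $K$.
\end{proof}

\begin{theorem}\label{purity}
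Let $S$ be an integral scheme of finite type over a field of characteristic $p$, with generic point $\eta$. Let $f:X\to S$ be smooth and proper with geometrically connected fibers, and put $n_G(s)=\#\Hom(\pi_1(X_{\bar s}),G)$. Then $\{s\in S\ ;\ n_G(s)<n_G(\eta)\}$ is closed, and it is empty or of pure codimension one.
\end{theorem}
\begin{proof}
The numbers $n_G(s)$ are finite and do not depend on the geometric point over $s$ \cite[X 1.8, 2.9]{SGA1}. The assertion can be checked on a finite surjective integral cover of $S$, and it is \'etale local when $S$ is normal. So we may assume that $S$ is normal and affine, that $f$ has a section, and that every $P\in\Rep(\bar\eta)$ is defined over the function field $K$ of $S$.

Spread $P$ out over a dense open subset of $S$ and apply Theorem \ref{main}. The ring of $Z_P$ is contained in $K_\pf$. After raising generators to a power of $p$, we can write $Z_P=(M_P)_\pf$, where $M_P$ is affine, integral, of finite type and birational over $S$. Its fibers are finite, since $Z_P(\bar s)\subseteq\Rep(\bar s)$. By Zariski's main theorem, $M_P$ is an affine open subscheme of $S$. Hence $S-M_P$ is empty or of pure codimension one \cite[21.12.7]{EGA4}.

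Let $O$ be the strict henselization of $S$ at $\bar s$, embedded in an algebraic closure of $K$. The map $\Rep(O)\to\Rep(\bar s)$ is bijective by proper base change for finite \'etale covers. The map $\Rep(O)\to\Rep(\bar\eta)$ is injective because $X_O$ is normal. If $s\in M_P$, then $P$ lies in its image. Conversely, an element of $\Rep(O)$ with generic fiber $P$ lies in the closed subfunctor $Z_P$, so that $s\in M_P$. Thus
\[
n_G(s)=\#\{P\in\Rep(\bar\eta)\ ;\ s\in M_P\},
\]
and the set in the statement is $\bigcup_P(S-M_P)$.
\end{proof}

\section{Examples}

\begin{example}\label{exAS}
Let $G=\bZ/p$, embedded in $\Lambda^\times$. For the torsor $y^p-y=az$ on $\bA^1$, pointed at $y=z=0$, the set $\cL(P)$ consists of the single function $h=1-y^{p-1}$. Its expansion at the point $y=1$ begins with $-az$. So the parameter $a$ is one of the canonical coordinates. It is regular at $a=0$, where the conductor drops and the cover splits.

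Let now $\overline X$ be projective and $D$ ample. The equations $y^p-y=\phi$, for $\phi\in\Gamma(\overline X,\cO(mD))$ vanishing at $x$, define a morphism from a perfect affine space to $\Rep_{mD}$. Two functions have the same image only if they differ by $b^p-b$, where $b\in\Gamma(\overline X,\cO(\lceil m/p\rceil D))$ vanishes at $x$. Hence
\[
\dim\Rep_{mD}\ge h^0(mD)-h^0(\lceil m/p\rceil D)\sim(1-p^{-n})\frac{(D^n)}{n!}\,m^n.
\]
So the exponent in Theorem \ref{bounded} cannot be lowered.
\end{example}

\begin{example}
Let $G$ be arbitrary, let $X=\bA^n$ with $x=0$, and let $D$ be a multiple of the hyperplane at infinity of $\bP^n$. Pull-back by the homotheties $z\mapsto\lambda z$ defines an action of the multiplicative monoid $\bA^1_\pf$ on $\Rep_D$. The element $\lambda=0$ sends every point to the trivial torsor. So the ring of $\Rep_D$ is graded by $\bN[1/p]$, and its part of degree zero is $k$. Choose finitely many homogeneous generators of positive degree, and raise them to a power of $p$ to make their degrees integral. This presents $\Rep_D$ as the perfection of a weighted affine cone whose vertex is the trivial torsor. Thus the non-trivial pointed $G$-torsors on $\bA^n$ with ramification bounded by $D$, taken up to homothety, are the $k$-points of a projective scheme.
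\end{example}

\end{document}
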